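\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{introthm}{Theorem}

\renewcommand{\P}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}

\begin{document}

\title{Unirational del Pezzo threefolds of degree one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Massarenti recently found a $50$-dimensional family of smooth unirational sextics in $\P(1,1,1,2,3)$. We give a short proof of his theorem by writing down a parametrization. The only tools are Taylor's formula and Fermat's method for making a quartic polynomial a square. The proof applies, over any field of characteristic zero, to every smooth del Pezzo threefold of degree one whose branch surface contains a line defined over that field. These threefolds form a family of dimension $61$ in the $63$-dimensional space of sextics.
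\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $X$ be a smooth del Pezzo threefold of degree one over a field $k$ of characteristic zero. It has an equation $w^2=f(x_0,x_1,x_2,z)$ of degree six in $\P(1,1,1,2,3)$, where $z$ has weight two and $w$ has weight three. We call $R=\{f=0\}\subset\P(1,1,1,2)$ the \emph{branch surface} of $X$. By a \emph{line} in $\P(1,1,1,2)$ we mean a curve $\{\ell=0,\ z=q\}$, where $\ell\neq0$ is a linear form and $q$ is a quadratic form in $x_0,x_1,x_2$.

It is not known whether a general complex threefold of this type is unirational. The first smooth unirational examples are due to Massarenti \cite{Mas26}. We give an elementary proof of his result, starting from the observation that in all his examples $R$ contains a line. This property alone implies unirationality. In coordinates in which the line is $\{x_1=z=0\}$, the statement is as follows. Throughout, $a_i\in k[x_0,x_1,x_2]$ denotes a form of degree $i$.

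\begin{introthm}\label{intro:line}
Every smooth threefold
\begin{equation}\label{eq:line-family}
X=\{w^2=z^3+a_2z^2+a_4z+x_1a_5\}\subset\P(1,1,1,2,3)
\end{equation}
admits a dominant rational map $\A^3\dashrightarrow X$ defined over $k$.
\end{introthm}

Over an algebraically closed field a binary sextic has a linear factor. Hence the main theorem of \cite{Mas26}, which is Theorem~2 there, is a special case.

\begin{introthm}[Massarenti]\label{intro:massarenti}
Let $k$ be algebraically closed of characteristic zero, and let $h_6\in k[x_0,x_1]$ be a form of degree six. Every smooth threefold
\begin{equation}\label{eq:mas-family}
X=\{w^2=z^3+a_2z^2+a_4z+h_6(x_0,x_1)\}\subset\P(1,1,1,2,3)
\end{equation}
is unirational.
\end{introthm}

The original proof views $X$ as a del Pezzo surface of degree one over $\CC(t)$. A Galois-stable pair of exceptional curves is used to twist the associated elliptic surface. The twist contracts to a del Pezzo surface of degree two, which dominates the first surface through the relative Abel--Jacobi map of Cheltsov--Loginov--Orlov--Prokhorov \cite{CLOP26}. The auxiliary surface is then shown to be unirational by combining the Graber--Harris--Starr theorem \cite{GHS03}, weak approximation \cite{HT06}, and the criterion of Salgado--Testa--V\'arilly-Alvarado \cite{STVA14}.

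None of these steps is needed here. The substitution $z=x_1v$ turns \eqref{eq:line-family} into a double solid branched along a plane and a quintic, which meet along a rational curve. Lines through the points of this curve lift to curves of genus at most one, and Fermat's method produces a point on each lift. An expansion in one of the parameters shows that these points are dense in $X$.

Lines in the branch surface also give the dimensions of the two families. The number $50$ below is due to Massarenti, who obtained the lower bound from a machine computation \cite[Section~4]{Mas26}.

\begin{introthm}\label{intro:dimension}
Let $k=\CC$. In the space $\P^{63}$ of sextics in $\P(1,1,1,2,3)$, the smooth members which take the form \eqref{eq:line-family} in suitable coordinates fill a locus of dimension $61$. Those which take the form \eqref{eq:mas-family} fill a locus of dimension $50$.
\end{introthm}

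The ingredients of the construction are not new. For Fermat's method see \cite[Chapter~XXII]{Dic20}. The same computation underlies Manin's construction on del Pezzo surfaces of degree two \cite{Man86}, and in that form it is applied to the auxiliary surface of one example in \cite[Section~6]{Mas26}. Lines through a double point of a branch sextic were used to produce rational points by Bogomolov--Tschinkel \cite{BT99} and Cheltsov--Park \cite{CP10}. On del Pezzo surfaces of degree one, related curves through a given point, in particular a torsion point, were studied by Salgado--van Luijk \cite{SvL14} and Bulthuis \cite{Bul18}.

Two recent papers are closest in method. Cheltsov and Tschinkel \cite{CT26} consider a smooth sextic double solid whose branch surface contains a line. From the tangent lines to the branch surface along it they obtain a family of genus one curves with two sections, and they deduce potential density of rational points. Our family of curves is the analogue of theirs. Shramov \cite{Shr26} obtains a rational curve from a ramification point of a del Pezzo surface of degree two by splitting a bisection of a genus one pencil and doubling one of the resulting sections. This is a geometric form of Fermat's method. Our contribution is to apply these ideas along a line in the branch surface of a del Pezzo threefold, where they leave three free parameters, and to prove that the resulting map is dominant whenever $X$ is smooth.

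\subsection*{Organization of the paper}
Section~\ref{sec:criterion} contains the parametrization, and Section~\ref{sec:family} deduces Theorems~\ref{intro:line} and~\ref{intro:massarenti} from it. These two sections are the whole proof of unirationality, and they use none of the works cited above. Section~\ref{sec:example} works out an example over $\QQ$, and Section~\ref{sec:dimension} proves Theorem~\ref{intro:dimension}. We do not discuss the other theorems of \cite{Mas26}, which concern del Pezzo surfaces and Fano threefolds of index one.

\section{A unirationality criterion for double solids}\label{sec:criterion}

In this section we parametrize certain double covers of $\A^3$ branched along a plane and a quintic. We restrict the quintic to a three-parameter family of lines, and then choose a point over each line.

Let $F\in k[x,y,v]$ be a polynomial of total degree at most five of the form
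\begin{equation}\label{eq:F}
F=b(x)v+c(x)+yE(x,y,v),\qquad b\neq0,
\end{equation}
where $b$, $c$ and $E$ are polynomials. Set $\kappa=-c/b\in k(x)$ and
$$
Y=\{w^2=yF(x,y,v)\}\subset\A^4.
$$
Since $y$ divides $yF$ exactly once, $Y$ is a geometrically integral threefold. Let $r,m,s$ be independent variables. The lines we use pass through the point $(r,0,\kappa(r))$, at which both $y$ and $F$ vanish.

\begin{Lemma}\label{lem:lines}
There are $\lambda,g_1,g_2,g_3,g_4\in k(r)[m,s]$ such that
\begin{equation}\label{eq:restriction}
F\bigl(r+mT,\ T,\ \kappa(r)+\lambda T\bigr)=T\bigl(s^2+g_1T+g_2T^2+g_3T^3+g_4T^4\bigr)
\end{equation}
and
$$
g_1=-\tfrac12b(r)\kappa''(r)m^2+(\text{terms of degree at most one in }m).
$$
\end{Lemma}

\begin{proof}
Let $e,e_x,e_y,e_v\in k(r)$ be the values of $E$ and of its partial derivatives at $(r,0,\kappa(r))$. Set
$$
n=\frac{s^2-e}{b(r)},\qquad \lambda=\kappa'(r)m+n.
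$$
The left-hand side of \eqref{eq:restriction} is a polynomial in $T$ of degree at most five, with coefficients in $k(r)[m,s]$. To find its first coefficients, write $F=b(x)(v-\kappa(x))+yE$ and substitute $(x,y,v)=(r+mT,T,\kappa(r)+\lambda T)$. Taylor's formula gives
$$
\begin{aligned}
b(x)&=b(r)+b'(r)mT+O(T^2),\\
v-\kappa(x)&=nT-\tfrac12\kappa''(r)m^2T^2+O(T^3),\\
yE&=eT+(e_xm+e_y+e_v\lambda)T^2+O(T^3).
\end{aligned}
$$
So the constant term is zero, the coefficient of $T$ is $b(r)n+e=s^2$, and the coefficient of $T^2$ is
$$
g_1=-\tfrac12b(r)\kappa''(r)m^2+b'(r)mn+e_xm+e_y+e_v\lambda.
$$
This has the stated form, because $n$ does not involve $m$ and $\lambda$ has degree at most one in $m$.
\end{proof}

\begin{Proposition}\label{prop:criterion}
If $\kappa''\neq0$, then there is a dominant rational map $\A^3\dashrightarrow Y$ defined over $k$.
\end{Proposition}

\begin{proof}
Let $\OO=k(r,m)[s]_{(s)}$ be the ring of rational functions without a pole along $s=0$. A bar will denote the value at $s=0$, which lies in $k(r,m)$. By Lemma~\ref{lem:lines}, the element $\gamma=\bar g_1\in k(r)[m]$ has degree two in $m$. Hence $r$ and $\gamma$ are algebraically independent over $k$, and in particular $\gamma\neq0$.

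We first construct the map. For $T=s^2U$, the right-hand side of \eqref{eq:restriction} equals $Ts^2G(U)$, where
$$
G(U)=1+g_1U+s^2g_2U^2+s^4g_3U^3+s^6g_4U^4.
$$
Following Fermat, we match the first three terms of $G$ with a square. Set
$$
\alpha=\frac{g_1}{2},\qquad \beta=\frac{s^2g_2-\alpha^2}{2},\qquad Q(U)=1+\alpha U+\beta U^2.
$$
Then
$$
G(U)-Q(U)^2=U^3\bigl((s^4g_3-2\alpha\beta)-(\beta^2-s^6g_4)U\bigr),
$$
so $G(u)=Q(u)^2$ for
\begin{equation}\label{eq:u}
u=\frac{s^4g_3-2\alpha\beta}{\beta^2-s^6g_4}.
\end{equation}
Since $\bar\alpha=\gamma/2$ and $\bar\beta=-\gamma^2/8$, the numerator and denominator of \eqref{eq:u} take the values $\gamma^3/8$ and $\gamma^4/64$ at $s=0$. Thus $u$ is well defined and is a unit of $\OO$, with $\bar u=8/\gamma$. Now set
\begin{equation}\label{eq:map}
\eta=s^2u,\qquad \xi=r+m\eta,\qquad \nu=\kappa(r)+\lambda\eta,\qquad \omega=s\eta\,Q(u).
\end{equation}
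Taking $T=\eta$ in \eqref{eq:restriction}, we get $\eta F(\xi,\eta,\nu)=\eta^2s^2G(u)=\omega^2$. Therefore $(x,y,v,w)=(\xi,\eta,\nu,\omega)$ defines a rational map $\A^3_{r,m,s}\dashrightarrow Y$ over $k$.

We now prove that this map is dominant. Since $\eta\neq0$, we may form
$$
\theta=\frac{\omega^2}{\eta^3}=\frac{G(u)}{u}.
$$
As $Y$ is an integral threefold, it suffices to show that $\xi,\eta,\theta$ are algebraically independent over $k$. All three lie in $\OO$, and
$$
\bar\xi=r,\qquad \bar\eta=0,\qquad \bar\theta=\frac{1+\gamma\bar u}{\bar u}=\frac{9\gamma}{8}.
$$
Suppose that $P(\xi,\eta,\theta)=0$ for a nonzero polynomial $P\in k[t_1,t_2,t_3]$. Since $\eta\neq0$, we may divide $P$ by a power of $t_2$ and assume that $P(t_1,0,t_3)\neq0$. Setting $s=0$ gives $P(r,0,9\gamma/8)=0$. This contradicts the algebraic independence of $r$ and $\gamma$.
\end{proof}

\section{Threefolds with a line in the branch surface}\label{sec:family}

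We now bring \eqref{eq:line-family} to the form studied in Section~\ref{sec:criterion}. Smoothness is needed only to check that $b\neq0$ and $\kappa''\neq0$.

\begin{proof}[Proof of Theorem~\ref{intro:line}]
The threefold $X$ is irreducible, because the right-hand side of its equation is a cubic in $z$ and so is not a square. On the open set $x_0x_1\neq0$, put $(x_0,x_1,x_2,z)=(1,y,x,yv)$. The equation becomes $w^2=yF$, where
$$
F=y^2v^3+a_2(1,y,x)\,yv^2+a_4(1,y,x)\,v+a_5(1,y,x).
$$
Hence $X$ is birational over $k$ to $\{w^2=yF\}$. The polynomial $F$ has total degree five. Moreover $F(x,0,v)=b(x)v+c(x)$, where $b(x)=B(1,x)$ and $c(x)=C(1,x)$ for the binary forms
$$
B(x_0,x_2)=a_4(x_0,0,x_2),\qquad C(x_0,x_2)=a_5(x_0,0,x_2).
$$

The forms $B$ and $C$ have no common zero $[p_0:p_2]\in\P^1(\bar k)$. Otherwise $w$, $z$, $x_1$, $a_4$ and $a_5$ would all vanish at $[p_0:0:p_2:0:0]$, which is a smooth point of the ambient space. Every term of the equation \eqref{eq:line-family} would vanish there to order at least two, and $X$ would be singular.

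Since $C$ has a zero over $\bar k$, it follows that $B\neq0$, that is, $b\neq0$. Suppose that $\kappa=-c/b$ satisfies $\kappa''=0$. As $k$ has characteristic zero, $\kappa=\kappa_0+\kappa_1x$ with $\kappa_0,\kappa_1\in k$. Homogenizing $c=-\kappa b$ gives $C=-(\kappa_0x_0+\kappa_1x_2)B$. Then any zero of $B$ is a common zero of $B$ and $C$, a contradiction. Thus $\kappa''\neq0$, and Proposition~\ref{prop:criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:massarenti}]
Since $k$ is algebraically closed, $h_6$ is divisible by a nonzero linear form in $x_0,x_1$. After a linear change of these two variables, $h_6=x_1a_5$. So $X$ has the form \eqref{eq:line-family}, and it is unirational by Theorem~\ref{intro:line}.
\end{proof}

\section{An explicit example over \texorpdfstring{$\QQ$}{Q}}\label{sec:example}

In this section we check that the two families have smooth members, and we write out the parametrization for one of them. The threefold
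\begin{equation}\label{eq:example}
X=\{w^2=z^3+x_2^4z+x_0^5x_1+x_1^6\}\subset\P(1,1,1,2,3)
\end{equation}
is of both forms \eqref{eq:line-family} and \eqref{eq:mas-family}.

\begin{Proposition}\label{prop:example}
Equation \eqref{eq:example} defines a smooth threefold which is unirational over $\QQ$.
\end{Proposition}

\begin{proof}
The equation contains $w^2$ and $z^3$, so $X$ misses the two singular points of the ambient space. Up to sign, the partial derivatives are
$$
5x_0^4x_1,\qquad x_0^5+6x_1^5,\qquad 4x_2^3z,\qquad 3z^2+x_2^4,\qquad 2w.
$$
The first two vanish together only for $x_0=x_1=0$, the next two only for $x_2=z=0$, and the last only for $w=0$. Hence $X$ is smooth, and Theorem~\ref{intro:line} applies with $k=\QQ$.
\end{proof}

Here $F=x^4v+1+y^2v^3+y^5$. Writing $\kappa$ for $\kappa(r)=-r^{-4}$, we have $\lambda=(4m+rs^2)/r^5$ and
$$
\begin{aligned}
g_1&=6r^2m^2\kappa+4r^3m\lambda+\kappa^3, &\qquad g_2&=4rm^3\kappa+6r^2m^2\lambda+3\kappa^2\lambda,\\
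g_3&=m^4\kappa+4rm^3\lambda+3\kappa\lambda^2, & g_4&=m^4\lambda+\lambda^3+1.
\end{aligned}
$$
In particular $\gamma=10r^{-2}m^2-r^{-12}$. With \eqref{eq:u} and \eqref{eq:map}, the dominant map is
$$
(r,m,s)\longmapsto[x_0:x_1:x_2:z:w]=[1:\eta:\xi:\eta\nu:\omega].
$$
For instance, $(r,m,s)=(1,0,1)$ gives $(g_1,g_2,g_3,g_4)=(-1,3,-3,2)$ and $u=104/7$, and its image is $[7:104:7:10088:1513928]$.

\section{The dimensions of the two families}\label{sec:dimension}

We conclude by counting parameters over $\CC$. The count rests on the fact that a smooth branch surface contains only finitely many lines.

We only need to consider smooth sextics whose equation contains both $w^2$ and $z^3$. These form an open subset of $\P^{63}$. Each of them has a unique equation
$$
(w+p_3)^2=f,
$$
where $p_3$ and $f$ are weighted forms in $x_0,x_1,x_2,z$ of degrees three and six. The forms $p_3$ and $f$ range over spaces of dimensions $10+3=13$ and $28+15+6+1=50$. The branch surface $R=\{f=0\}$ is smooth and misses the vertex of $\P(1,1,1,2)$. The lines $\{\ell=0,\ z=q\}$ are parametrized by a vector bundle of rank three over the dual projective plane, so they form an irreducible variety of dimension five.

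\begin{Lemma}\label{lem:finite}
The surface $R$ contains finitely many lines.
\end{Lemma}

\begin{proof}
Adjunction gives $K_R=\OO_R(1)$. A line $\Lambda\subset R$ is a smooth rational curve with $K_R\cdot\Lambda=1$, so $\Lambda^2=-3$. Hence $\Lambda$ does not move in $R$. The lines contained in $R$ therefore form a closed subset of the variety of lines with no component of positive dimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:dimension}]
A change of coordinates acts linearly on $x_0,x_1,x_2$, replaces $z$ by a nonzero multiple of $z$ plus a quadratic form in the $x_i$, and replaces $w$ by a nonzero multiple of $w$ plus a weighted cubic in the $x_i$ and $z$. So in both families $p_3$ is arbitrary, and it remains to count the possible forms $f$.

A sextic can be brought to the form \eqref{eq:line-family} exactly when $R$ contains a line. Containing a given line imposes seven independent linear conditions on $f$. Thus the pairs $(\Lambda,f)$ with $f|_\Lambda=0$ form an irreducible variety of dimension $5+43=48$. The pairs giving smooth sextics as above form an open subset, which is nonempty by Proposition~\ref{prop:example}. On this subset the map $(\Lambda,f)\mapsto f$ has finite fibers by Lemma~\ref{lem:finite}. The first locus therefore has dimension $48+13=61$.

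A sextic can be brought to the form \eqref{eq:mas-family} exactly when
$$
f=(z-q)p_4+h,\qquad h\in\operatorname{Sym}^6V,
$$
where $q$ is a quadratic form in the $x_i$, $p_4$ is a weighted quartic in the $x_i$ and $z$, and $V$ is a two-dimensional space of linear forms. The data $(q,p_4,V,h)$ form an irreducible variety of dimension $6+22+2+7=37$. Again by Proposition~\ref{prop:example}, those giving smooth sextics as above form a nonempty open subset.

For such data, $h$ is not divisible by the square of a linear form $\ell$. Otherwise $R$ would be singular at a zero of $p_4$ on the line $\{\ell=0,\ z=q\}$. So $h$ is a product of six pairwise non-proportional linear forms, and $R\cap\{z=q\}$ is a union of six lines. These lines determine $V$. They also determine $q$, since a quadratic form vanishing on six distinct lines of $\P^2$ is zero. Then $f$ and $q$ determine $h=f|_{z=q}$ and $p_4$. By Lemma~\ref{lem:finite}, each $f$ arises from only finitely many data. The second locus therefore has dimension $37+13=50$.
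\end{proof}

\begin{thebibliography}{CLOP26}

\bibitem[BT99]{BT99}
F.~A. Bogomolov and Yu. Tschinkel, \emph{On the density of rational points on elliptic fibrations}, J. Reine Angew. Math. \textbf{511} (1999), 87--93.

\bibitem[Bul18]{Bul18}
J. Bulthuis, \emph{Rational points on del Pezzo surfaces of degree one}, Master's thesis, Leiden University, 2018.

\bibitem[CLOP26]{CLOP26}
I. Cheltsov, K. Loginov, D. Orlov, and Yu. Prokhorov, \emph{Unirational del Pezzo surfaces of degree one}, arXiv:2608.15435, 2026.

\bibitem[CP10]{CP10}
I. Cheltsov and J. Park, \emph{Sextic double solids}, Cohomological and geometric approaches to rationality problems, Birkh\"auser, Boston, 2010, pp.~75--132.

\bibitem[CT26]{CT26}
I. Cheltsov and Yu. Tschinkel, \emph{Potential density of rational points on sextic double solids}, arXiv:2610.07479, 2026.

\bibitem[Dic20]{Dic20}
L.~E. Dickson, \emph{History of the theory of numbers, Vol.~II: Diophantine analysis}, Carnegie Institution of Washington, 1920.

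\bibitem[GHS03]{GHS03}
T. Graber, J. Harris, and J. Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. \textbf{16} (2003), 57--67.

\bibitem[HT06]{HT06}
B. Hassett and Yu. Tschinkel, \emph{Weak approximation over function fields}, Invent. Math. \textbf{163} (2006), 171--190.

\bibitem[Man86]{Man86}
Yu.~I. Manin, \emph{Cubic forms: algebra, geometry, arithmetic}, 2nd ed., North-Holland, Amsterdam, 1986.

\bibitem[Mas26]{Mas26}
A. Massarenti, \emph{Unirational Fano threefolds}, arXiv:2608.22333, 2026.

\bibitem[Shr26]{Shr26}
C. Shramov, \emph{Unirationality of del Pezzo surfaces of degree $2$ from ramification points}, arXiv:2612.27100, 2026.

\bibitem[STVA14]{STVA14}
C. Salgado, D. Testa, and A. V\'arilly-Alvarado, \emph{On the unirationality of del Pezzo surfaces of degree $2$}, J. Lond. Math. Soc. (2) \textbf{90} (2014), 121--139.

\bibitem[SvL14]{SvL14}
C. Salgado and R. van Luijk, \emph{Density of rational points on del Pezzo surfaces of degree one}, Adv. Math. \textbf{261} (2014), 154--199.

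\end{thebibliography}

\end{document}
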